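\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}[lemm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[lemm]{Definition}
\newtheorem{ques}[lemm]{Question}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\z}{\mathbb{Z}}
\newcommand{\SL}{\mathrm{SL}(2,\mathbb{Z})}
\newcommand{\Bir}{\mathrm{Bir}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathcal{E}}

\title[Type-preserving embeddings of $\SL$]{Type-preserving embeddings of $\SL$\\ into the Cremona group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The type-preserving embeddings of $\SL$ into the plane Cremona group whose parabolic elements have linear degree growth are classified. They form two explicit one-parameter families, and the admissible parameters are determined exactly.

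Type-preserving embeddings with quadratic growth are also shown to exist: a one-parameter family is constructed, and a regularisable example is given. Up to conjugacy, every type-preserving embedding sends the standard generators to maps of uniformly bounded degree.
\end{abstract}

\maketitle

\section{Introduction}

Both $\SL$ and the group $\Bir(\p^2)$ of birational maps of the complex plane act on hyperbolic spaces, so their elements are elliptic, parabolic or hyperbolic. An embedding $\theta\colon\SL\to\Bir(\p^2)$ \emph{preserves the type} if it respects this trichotomy. The notion goes back to Favre \cite{Fa}, and its model is the action $\theta_s$ by monomial maps. Put
\[
R=\begin{bmatrix}1&1\\0&1\end{bmatrix},\qquad S=\begin{bmatrix}0&1\\-1&0\end{bmatrix}.
\]
If $\theta$ preserves the type, the degrees of the iterates of $\theta(R)$ grow either linearly or quadratically. We say accordingly that $\theta$ has \emph{linear} or \emph{quadratic growth}.

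For $\eps\in\C^*$, define two homomorphisms $\theta^+_\eps,\theta^-_\eps\colon\SL\to\Bir(\p^2)$ by
\[
\theta^\pm_\eps(S)=(y,-x),\qquad
\theta^+_\eps(R)=\Big(\frac{x+\eps y}{\eps+xy},\,\eps y\Big),\qquad
\theta^-_\eps(R)=\Big(\frac{\eps+xy}{x+\eps y},\,\frac{\eps}{y}\Big).
\]
The first family is due to Blanc and D\'eserti, who proved that $\theta^+_\eps$ is a type-preserving embedding when $\eps$ is real and positive \cite[Theorem~1]{BD12}; the member $\theta_1^+$ is conjugate to $\theta_s$. They found one further example, $\theta_-(S)=(y,1/x)$, $\theta_-(R)=(xy,-y)$, and proposed these results as the beginning of a classification. Our main result completes the classification in the case of linear growth.

\begin{thm}[see \S\ref{S:class} and \S\ref{S:param}]\label{T1}
The type-preserving embeddings of $\SL$ into $\Bir(\p^2)$ with linear growth are, up to conjugacy, exactly
\[
\theta^+_\eps\quad(\eps\in\C^*,\ \eps^2\ne-1)\qquad\text{and}\qquad
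\theta^-_\eps\quad(\eps\in\C^*,\ \eps^2\ne-1,-3).
\]
No two of these embeddings are conjugate.
\end{thm}

The map $\big(\frac{x+1}{x-1},\frac{y+1}{y-1}\big)$ conjugates $\theta_-$ to $\theta_1^-$. So $\theta_-$ is not rigid, and Theorem~\ref{T1} answers Questions 1.1 and 1.2 of \cite{BD12}. The same article asks whether quadratic growth can occur, and whether a type-preserving embedding can be \emph{regularisable}, that is, conjugate to an action by automorphisms of a projective surface. Both answers are positive.

\begin{thm}[see \S\ref{S:kummer} and \S\ref{S:family}]\label{T2}
There is a regularisable type-preserving embedding of $\SL$ into $\Bir(\p^2)$. There is also an algebraic family of type-preserving embeddings with quadratic growth, indexed by the $s\in\C^*$ with $s^2\neq\pm1,-3$, in which each conjugacy class of image groups occurs only finitely many times.
\end{thm}

The first assertion is only an observation about a classical Kummer surface (see \cite{CF}). The content of the theorem is the second one.

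We do not classify the embeddings with quadratic growth. We do prove that they form a bounded family.

\begin{thm}[see \S\ref{S:bound}]\label{T3}
Every type-preserving embedding of $\SL$ into $\Bir(\p^2)$ is conjugate to an embedding $\theta$ with $\deg\theta(R)\le105$ and $\deg\theta(S)\le20000$.
\end{thm}

\begin{ques}
What is the list of type-preserving embeddings with quadratic growth?
\end{ques}

Let us outline the proof of Theorem~\ref{T1} and mention related work. The cusps $0,1,\infty$ give three pencils of rational curves, with the same pairwise intersection number $n$. This forces the dynamical number of base-points of $\theta(R)$, introduced in \cite{BD15}, to be at most $2$. The central involution forces equality, either on the surface or on its quotient, and equality leaves only $n\in\{1,2,3,5\}$. A study of these cases produces the two families. To find the admissible parameters we cannot use the positivity argument of \cite{BD12}, which keeps the orbits of the base-points apart. We allow these orbits to collide, and prove that only a few short collisions matter.

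The half-fibres of \S\ref{S:half} are a numerical version of the trees of elementary transformations used in \cite{LPU}. Theorem~\ref{T3} is in the spirit of the degree bound of \cite{BC} for a single hyperbolic map.

\section{Some reminders on classes and pencils}

\subsection{The two groups}
A homomorphism $\theta$ defined on $\SL$ amounts to a pair $\alpha=\theta(RS)$, $\beta=\theta(S)$ such that $\alpha^3=\beta^4=1$ and $\sigma=\beta^2$ commutes with $\alpha$. We keep this notation throughout, and write $R$ for $\theta(R)=\alpha\beta^{-1}$. Set $R_1=R$ and $R_2=S^{-1}R^{-1}S$, so that $\theta(R_2)=\alpha^{-1}\beta$. Up to sign and conjugacy, the parabolic matrices are the non-trivial powers of $R$, and the hyperbolic ones are the positive words in $R_1,R_2$ that contain both letters. A homomorphism which preserves the type and has $\sigma\neq1$ is injective, because its kernel is a normal torsion subgroup, hence central.

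By \cite{Gi,DF}, a map $\varphi\in\Bir(\p^2)$ satisfies exactly one of the following.
\begin{itemize}
\item The sequence $\deg\varphi^k$ is bounded (elliptic case). Then an iterate of $\varphi$ is conjugate to an automorphism isotopic to the identity.
\item It grows linearly. Then $\varphi$ preserves a unique fibration, which is rational, and is not conjugate to an automorphism.
\item It grows quadratically. Then $\varphi$ preserves a unique fibration, which has genus one, and is an automorphism of its relatively minimal model $X$. This \emph{Halphen surface} is a blow-up of nine points of $\p^2$, and the fibres are multiples of $-K_X$.
\item It grows exponentially (hyperbolic case).
\end{itemize}

A \emph{class} is an element of the direct limit of the Picard groups of all smooth projective models of a rational surface (see \cite{Ca}). For each model $W$ this group is $\Pic(W)\oplus\bigoplus_p\z e_p$, where $p$ runs over the points \emph{over} $W$, proper or infinitely near. We often identify $p$ with $e_p$. Birational maps act on classes and preserve the intersection form, the canonical linear form $D\mapsto K\cdot D$, and nefness. A hyperbolic map fixes no non-zero class of non-negative square. Conversely:

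\begin{lemm}\label{L:fixed}
If $\varphi$ commutes with an involution $\sigma$ and is not hyperbolic, then $\sigma$ and some iterate of $\varphi$ fix a nef class $D\ne0$ with $K\cdot D\le0$.
\end{lemm}

\begin{proof}
Take $D=D_0+\sigma D_0$. If $\varphi$ is parabolic, $D_0$ is the class of its fibration. If $\varphi$ is elliptic, $D_0$ is the class of a line or of a ruling on a model where an iterate is isotopic to the identity.
\end{proof}

\subsection{Pencils and half-fibres}\label{S:half}
By a \emph{pencil} we mean a fibration in rational curves, identified with its class $f$. This class is nef, with $f^2=0$ and $K\cdot f=-2$; conversely, any such class is a pencil. A \emph{coordinate} of $f$ is a generator of the function field of its base.

A \emph{half-fibre} of $f$ is a class $e$ with $e^2=K\cdot e=-1$ and $e\cdot f=0$. Choose a model on which $f$ is a $\p^1$-bundle. Then $f^\perp=\z f\oplus\bigoplus\z e_p$, so the half-fibres come in pairs $\{e_p,f-e_p\}$. In particular $0\le D\cdot e\le D\cdot f$ if $D$ is nef. Summing over one half-fibre in each pair, we have
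\begin{equation}\label{E:norm}
\|D\|^2:=-D^2=\sum(D\cdot e)^2\qquad\text{for }D\in f^\perp.
\end{equation}
If $g$ is a pencil and $n=g\cdot f$, the equations $g^2=0$ and $K\cdot g=-2$ give
\begin{equation}\label{E:genus}
\sum (g\cdot e)(n-g\cdot e)=2n(n-1).
\end{equation}

Let $\varphi$ preserve $f$, and let $D$ be a class with $D\cdot f\ne0$. By \eqref{E:norm} applied to $\varphi D-D$, the sequence $(\varphi^kD\cdot e)_{k\in\z}$ is constant for all but finitely many $\varphi$-orbits of half-fibres $e$. For an infinite orbit it is constant for $k\ll0$ and for $k\gg0$, and these two values lie in $\{0,D\cdot f\}$. Call the orbit \emph{increasing} if the sequence goes from $0$ to $D\cdot f$. This does not depend on $D$, since a class in $f^\perp$ is orthogonal to almost all half-fibres. Let $\mu(\varphi)$ be the number of increasing orbits. Summing \eqref{E:norm} orbit by orbit, we get
\begin{equation}\label{E:mu}
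\|\varphi^kD-D\|^2=\mu(\varphi)\,(D\cdot f)^2\,k+O(1)\qquad(k\to+\infty).
\end{equation}
For the class $H$ of a line, $\deg\varphi^k=1+\frac12\|\varphi^kH-H\|^2$. So $\varphi$ is parabolic if and only if $\mu(\varphi)>0$. Formula \eqref{E:mu} is a form of \cite[Theorem~C]{BD15}.

\subsection{Two normal forms}

\begin{lemm}\label{L:quadric}
Let $A$ be a nef class on a rational surface, with $A^2=2$ and $K\cdot A=-4$. Then $|A|$ is a birational morphism onto a quadric of $\p^3$, and factors through its minimal resolution, which is $\p^1\times\p^1$ or $\mathbb F_2$.
\end{lemm}

\begin{proof}
Contract $(-1)$-curves orthogonal to $A$ as long as possible. On the resulting surface, $K+2A$ is effective by Riemann--Roch and orthogonal to $A$. Its support is negative definite, and $K+2A$ is non-negative on each of its components. Hence $K=-2A$ and $K^2=8$.
\end{proof}

On this resolution $A=u+v$, with $u^2=v^2=0$ and $u\cdot v=1$. On $\mathbb F_2$, one of the classes $\pm(u-v)$ is effective.

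A function $t$ is \emph{odd} if $t\circ\sigma=-t$. Two odd coordinates of one pencil differ by $t\mapsto\lambda t^{\pm1}$. So if $\beta$ exchanges two pencils with odd coordinates $x,y$, it acts on them by
\begin{equation}\label{E:beta}
\text{(I)}\ \ (cy,-x/c)\qquad\text{or}\qquad\text{(II)}\ \ (c/y,-c/x),\qquad c\in\C^*.
\end{equation}

\begin{lemm}\label{L:triple}
Let $t_1,t_2,t_3$ be odd functions with $t_{i+1}=t_i\circ\alpha$, any two of which generate the function field. After a simultaneous change $t_i\mapsto\lambda t_i^{\pm1}$, either
\[
t_1+t_2+t_3+t_1t_2t_3=0\qquad\text{or}\qquad t_1+\zeta t_2+\zeta^2t_3=0,\quad\zeta^3=1 .
\]
\end{lemm}

\begin{proof}
The relation between the $t_i$ is irreducible of tridegree $(1,1,1)$, and is even or odd. Inverting the $t_i$ changes the parity, so we may assume it is $\sum c_it_i+\delta t_1t_2t_3$. It is also an eigenvector of the cyclic permutation, which gives the result.
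\end{proof}

We call these the \emph{multiplicative} and the \emph{additive} case. In the additive case $\alpha$ commutes with the homotheties $t_i\mapsto\lambda t_i$.

\section{Embeddings with linear growth}\label{S:class}

In this section we prove that a type-preserving embedding with linear growth is conjugate to exactly one $\theta_\eps^\pm$.

\subsection{Reduction to tight actions}
Consider a birational action of $\SL$ on a rational surface, not necessarily faithful, and a pencil $f_1$ preserved by $R$ and $\sigma$ but not by $\beta$. Put $f_{i+1}=\alpha^{-1}f_i$, with indices modulo $3$. Then
\[
f_2=\beta f_1,\qquad Rf_2=f_3,\qquad R^{-1}f_2=\beta f_3,
\]
and the three pencils have the same pairwise intersection number $n\ge1$. Along an increasing orbit of half-fibres of $f_1$, the integers $R^kf_2\cdot e$ go from $0$ to $n$. Hence \eqref{E:norm} gives
\begin{equation}\label{E:key}
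2n=\|Rf_2-f_2\|^2\ge\mu(R)\,n .
\end{equation}

\begin{defi}
The action is \emph{tight} if $\mu(R)=2$.
\end{defi}

For a tight action, equality holds in \eqref{E:key}. This means the following.
\begin{itemize}
\item[$(\ast)$] Along each of the two increasing orbits, $R^kf_2\cdot e$ goes from $0$ to $n$ by steps equal to $0$ or $1$. Apart from these orbits and their complements, the sequence is constant.
\end{itemize}
By \eqref{E:mu}, a tight action fixes no class $D$ with $D\cdot f_1\neq0$. So it preserves no pencil, and normalises no non-trivial action of $\C^*$.

Now let $\theta$ be a type-preserving embedding with linear growth, and let $f_1$ be the pencil of $R$. It is preserved by $\sigma$. It is not preserved by $\beta$, since the image of $\theta$ contains hyperbolic maps.

\begin{lemm}\label{L:tight}
If $\sigma$ acts non-trivially on the base of $f_1$, then $\theta$ is tight. Otherwise, the action induced on the quotient by $\sigma$ is tight.
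\end{lemm}

\begin{proof}
Let $\pi$ be the quotient map, and let $f'$, $R'$ be induced by $f_1$, $R$. The quotient is rational, and $\pi^*$ doubles intersection numbers. We have $\pi^*f'=2f_1$ in the first case and $\pi^*f'=f_1$ in the second. By \eqref{E:mu}, this gives respectively $\mu(R)=2\mu(R')$ and $\mu(R')=2\mu(R)$. Since $\mu(R)>0$, we conclude by \eqref{E:key}.
\end{proof}

\subsection{The surfaces attached to a tight action}\label{S:surf}
Let $Y$ be the minimal resolution of the normalisation of $\p^1\times\p^1$ in the function field, for the map given by $(f_1,f_2)$. It is the model on which both pencils are morphisms and no $(-1)$-curve is contracted by both. Thus $\beta$ is an automorphism of $Y$.

The half-fibres of $f_1$ that lie in $\Pic(Y)$ are those with $0<f_2\cdot e<n$. Indeed, an effective class of $Y$ that is orthogonal to $f_1+f_2$ and negative on $K$ would contain a contracted $(-1)$-curve. So $K_Y^2=8-N$, where $N$ is the number of non-zero terms in \eqref{E:genus} for $(f,g)=(f_1,f_2)$.

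By $(\ast)$, the pencil $f_3$ has exactly two base-points over $Y$, both simple. Let $\E_3$ be this pair, and $X\to Y$ its blow-up. Then $X$ is the analogous minimal model for the three pencils, so $\alpha$ and $\sigma$ are automorphisms of $X$. Put $\E_{i+1}=\alpha^{-1}\E_i$, and let $E_i$ be the sum of the two classes in $\E_i$. These have degree $1$ on $f_i$ and degree $0$ on the two other pencils. The monotonicity in $(\ast)$ gives $\beta f_3\cdot e=0$ for $e\in\E_3$, and $\beta f_3\cdot e\ge1$ for $e\in\E_2$. Therefore
\begin{equation}\label{E:move}
\beta\E_3\cap\E_3=\emptyset,\qquad\beta\E_2\cap\E_1=\emptyset .
\end{equation}

\begin{lemm}
We have $(n,N)\in\{(1,0),(2,4),(3,6),(5,8)\}$.
\end{lemm}

\begin{proof}
Assume $n\ge2$. By $(\ast)$, each value $1,\dots,n-1$ is taken by $f_2\cdot e$ on each increasing orbit. So \eqref{E:genus} gives $n(n^2-1)/3\le2n(n-1)$, that is, $n\le5$. The same equation then gives $N=4,6,7,8$ for $n=2,3,4,5$.

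An element of $\E_2$ and an element of $\E_3$ are half-fibres of $f_1$ which are neither equal nor complementary. So the six classes in $\E_1\cup\E_2\cup\E_3$ are orthogonal. The classes $C=K_X-\sum E_i$ and $P=\sum(f_i+E_i)$ satisfy $C^2=12-N$, $P^2=6n+6$ and $C\cdot P=-12$. For $n=4$ we get $C^2P^2=150>144$, against the Hodge index theorem.
\end{proof}

For $n\ge2$, put $A_3=K_Y+f_1+f_2$ and $A_{i+1}=\alpha^{-1}A_i$. The class $A_3$ is non-negative on the $(-1)$-curves of $Y$, hence nef by the cone theorem. It is fixed by $\beta$ and orthogonal to all the $\E_i$, and
\begin{gather*}
A_3^2=2n-N,\qquad K\cdot A_3=4-N,\\
A_3\cdot f_1=A_3\cdot f_2=n-2,\qquad A_3\cdot f_3=2n-4,\qquad A_3\cdot A_1=3n-2-N .
\end{gather*}
This yields the following descriptions.

\smallskip
\noindent\textbf{Case $n=2$.} Here $A_3=0$. If $x,y$ are coordinates of $f_1,f_2$, the function field is given by $w^2=F(x,y)$, where $F$ is square-free as a form of bidegree $(2,2)$. The class $h=K_X+f_1+f_2+f_3$ is nef, again by the cone theorem, and equals $f_i+E_i$ for each $i$. By Lemma~\ref{L:quadric} it maps $X$ onto a quadric $Q\subset\p^3$. The maps $\alpha$ and $\sigma$ act linearly on $\p^3$, and the $f_i$ are cut out by pencils of planes.

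\smallskip
\noindent\textbf{Case $n=3$.} The $A_i$ are pencils with pairwise intersection $1$. Coordinates $x,y,t$ of $f_1,f_2,A_3$ satisfy an irreducible relation $\Phi(x,y,t)=0$ of tridegree $(1,1,3)$.

\smallskip
\noindent\textbf{Case $n=5$.} By Lemma~\ref{L:quadric}, $Y$ is the blow-up of eight points over a surface $Q$ on which $\beta$ acts and $A_3=u+v$. Each of these points has $(f_1+f_2)\cdot e=1$. The equations $f_i\cdot A_3=3$, $f_i^2=0$ and $K\cdot f_i=-2$ give, up to exchanging $u$ and $v$,
\[
f_1=2u+v-\sum_{e\in\E_1\cup\mathcal P_1}e,\qquad f_2=u+2v-\sum_{e\in\E_2\cup\mathcal P_2}e,
\]
where $\E_1,\mathcal P_1,\E_2,\mathcal P_2$ are disjoint pairs. As $u-v$ has opposite signs on $f_1$ and $f_2$, we have $Q=\p^1\times\p^1$. The map $\beta$ exchanges the rulings, and by \eqref{E:move}
\begin{equation}\label{E:five}
\beta\mathcal P_1=\E_2,\qquad\beta\mathcal P_2=\E_1 .
\end{equation}

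\subsection{The action of the central involution on the base}

\begin{prop}
The involution $\sigma$ acts non-trivially on the base of $f_1$.
\end{prop}

\begin{proof}
Suppose not. We apply \S\ref{S:surf} to the quotient by $\sigma$, where $\beta$ is an involution. Let $\mathcal B$ be the set of curves, on all models of the quotient, along which the double cover ramifies. It is invariant under the group. Over a general member of $f_i$ the cover is an irreducible rational curve, so $\mathcal B$ has total degree $2$ on each $f_i$.

A curve fixed pointwise by $\beta$ belongs to $\mathcal B$. Indeed, $\theta(S)$ permutes the points above a general point of this curve, so its square fixes them. We deduce two facts.
\begin{itemize}
\item[(a)] The curves fixed by $\beta$ have total degree at most $2$ on $f_1$.
\item[(b)] None of them has degrees $(1,1,2)$ on $(f_1,f_2,f_3)$, since its $\alpha$-orbit would have degree $4$ on $f_1$.
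\end{itemize}
Moreover, by \eqref{E:move}, the fixed curves of $Y$ avoid $\E_3$.

If $n=1$, then $\beta$ exchanges the rulings of $Y=\p^1\times\p^1$. It fixes a curve of bidegree $(1,1)$, which contradicts (b). If $n=5$, it fixes such a curve on $Q$. This curve avoids the eight points by \eqref{E:five}, so it has degree $3$ on $f_1$, which contradicts (a).

In the two remaining cases we choose $x,y$ so that $\beta$ exchanges them.

Let $n=3$. If $\beta$ fixes $t$, then $\Phi$ is symmetric in $x,y$, being irreducible. A non-zero symmetric form of bidegree $(1,1)$ does not vanish on the diagonal. So the form $\Phi(x,x,t)$, of bidegree $(2,3)$, has no factor depending only on $t$. For general $t$ its roots are the two distinct fixed points of an involution of $\p^1$. It thus defines a reduced fixed curve of degree $3$ on $f_1$, against (a).

Otherwise we may assume that $\beta$ sends $t$ to $-t$. Then one of the coefficients of $t^0$ and $t^3$ in $\Phi$ is antisymmetric, hence a non-zero multiple of $x-y$. We get a fixed curve $\Delta$ in a fibre of $A_3$, with $\Delta\cdot f_1=\Delta\cdot f_2=1$. Since $K_Y\cdot\Delta=-2$, it is the whole fibre. So $\Delta\cdot f_3=2$, against (b).

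Let $n=2$. Then $\beta=(y,x,\pm w)$ and $F$ is symmetric. As $F$ is square-free, $F(x,x)\not\equiv0$. If the sign is $+$, the curve $\Delta$ above the diagonal is fixed and has degree $2$ on $f_1$. It is then the whole part of $\mathcal B$ that is horizontal for $f_1$, so it is $R$-invariant. Hence $\Delta\cdot e$, computed with strict transforms, is constant along each increasing orbit. At one end of the orbit the classes $f_1-e$ are infinitely many distinct points over $Y$, almost all of multiplicity at most $1$ on $\Delta$. So $\Delta\cdot e\ge1$. This says that $\Delta$ passes through $\E_3$, a contradiction.

If the sign is $-$, every fixed curve of $Y$ is contracted by $(x,y)$, so it is a $(-2)$-curve. The holomorphic Lefschetz formula gives four isolated fixed points. By the topological one, $\beta$ has trace at least $1$ on $K_Y^\perp\subset\Pic(Y)$. Since $K_Y^2=4$, the classes $D\in\Pic(Y)$ with $D^2=0$ and $K\cdot D=-2$ form five pairs $\{D,-K_Y-D\}$. The map $\beta$ acts on them, and on $K_Y^\perp$, as a signed permutation with an even number of signs \cite[Chapter~8]{Do}. It is an involution and flips the pair $\{f_1,f_2\}$. By the bound on the trace, it flips exactly one other pair and fixes the six remaining classes. Write $h=u+v$ as after Lemma~\ref{L:quadric}. The classes $u,v$ lie in two different pairs, distinct from $\{f_1,f_2\}$, so $\beta$ fixes one of them. Both are fixed by $\alpha$, which has order $3$, and both have degree $1$ on $f_1$. This is impossible for a tight action.
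\end{proof}

So $\theta$ itself is tight, and the pencils $f_i$ have odd coordinates. From now on we apply \S\ref{S:surf} to $\theta$.

\subsection{Exclusion of the values $n=2,3,5$}

\begin{lemm}
We have $n\ne2$.
\end{lemm}

\begin{proof}
Let $V^+\oplus V^-$ be the decomposition of the linear forms on $\p^3$ under $\sigma$. It is preserved by $\alpha$, and the two summands play symmetric roles. Write $x=\xi_1/\eta_1$ and $y=\xi_2/\eta_2$, with $\xi_1\in V^-$, $\eta_1\in V^+$, $\xi_2=\alpha^*\xi_1$ and $\eta_2=\alpha^*\eta_1$.

Suppose that the action of $\C^*$ which scales $V^-$ preserves $Q$. It commutes with $\alpha$ and lifts the action $(\lambda x,\lambda y)$, which $\beta$ normalises by \eqref{E:beta}. The lift of a connected group to a double cover is unique, so the whole group normalises this action. This is impossible.

The equation of $Q$, which is an eigenvector of $\sigma$ and $\alpha$, is therefore $q^++q^-$, where $q^\pm\in\mathrm{Sym}^2V^\pm$ are non-zero eigenvectors of $\alpha$. If $(\xi_1,\xi_2)$ is a basis of $V^-$, then $\alpha^*$ has two distinct eigenvalues $\omega_1,\omega_2$ on it, which we may take to be cube roots of unity. Then $q^-$ is proportional to some $(\xi_2-\omega_i\xi_1)(\xi_2-\omega_j\xi_1)$, so its three coefficients are non-zero. The same holds for $q^+$. Up to symmetry there are three cases, and in each of them
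\[
F=ax^2y^2+bx^2+b'y^2+gxy+d .
\]
\begin{enumerate}
\item $\dim V^+=1$. Completing a square in the chart $\eta_1=1$, we find that $w$ is odd, $a=0$ and $d\ne0$.
\item $\dim V^+=2$, and $\eta_1,\eta_2$ are proportional. The same operation gives $F=d-q^-(x,y)$ up to scaling the variables. So $w$ is $\sigma$-invariant and $bg\ne0$.
\item $(\xi_1,\xi_2,\eta_1,\eta_2)$ is a basis. With $t=\eta_1/\eta_2$, the quadric is
\[
(a_1x^2+b_1)t^2+(a_2xy+b_2)t+(a_3y^2+b_3)=0,
\]
where all $a_i,b_i$ are non-zero, and $F$ is the discriminant. Again $w$ is $\sigma$-invariant and $bg\neq0$.
\end{enumerate}
The map $\beta$ sends $w$ to $\kappa w$ in case (I) of \eqref{E:beta}, and to $\kappa w/(xy)$ in case (II), for a constant $\kappa$. So $\sigma$ multiplies $w$ by $\kappa^2$, respectively by $-\kappa^2/c^2$. Compare coefficients in $w^2=F$. If $w$ is invariant, we find $g=0$ in case (I) and $b=0$ in case (II). If $w$ is odd, we find $d=0$ in case (I) and $d=c^2a$ in case (II). This rules out (1), (2) and (3).
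\end{proof}

\begin{lemm}
We have $n\ne3$.
\end{lemm}

\begin{proof}
The involution $\sigma$ acts non-trivially on the bases of the $A_i$, since they are permuted by $\alpha$ and two of them generate the function field. By Lemma~\ref{L:triple} and a rescaling, they have odd coordinates with $t_1+t_2+t_3+\delta t_1t_2t_3=0$, $\delta\in\{0,1\}$, which $\alpha$ permutes up to a cube root of unity $\zeta^{-1}$. Put $t=t_3$. As $f_1\cdot A_2=f_1\cdot A_3=1$, we can take
\[
x=\frac{pt_2t+q}{rt_2+st},\qquad y=\frac{p'tt_1+q}{rt+st_1},\qquad p'=\zeta p,
\]
where $pq\neq0$ or $rs\ne0$. Eliminating $t_1$ and $t_2$, we get $\Phi=tc_0+xc_1+yc_2+txyc_3$, where, with $\tau=t^2$,
\begin{align*}
c_0&=pp'\tau+q(\delta q-p-p'),& c_1&=(p'(s-r)-\delta qs)\tau+qr,\\
c_3&=\delta rs\,\tau+rs-r^2-s^2,& c_2&=(p(r-s)-\delta qr)\tau+qs .
\end{align*}
Since $\Phi$ is irreducible, $q\ne0$. The map $\beta$ sends $t$ to $\pm\sqrt{-1}\,t$ and preserves $\Phi$ up to a scalar.

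In case (I), $c_2(\tau)$ is a non-zero multiple of $c_1(-\tau)$, so $rs\ne0$. Moreover one of $c_0,c_3$ is even in $\tau$ and the other is odd. If $p\ne0$, then $c_0$ is odd, so $\delta q=p+p'\ne0$, and $c_3$ is not even. So $p=0$. As $\Phi$ has degree $3$ in $t$, we get $\delta=1$ and $c_3$ is odd, that is, $r^2-rs+s^2=0$. But the relation between $c_1$ and $c_2$ now reads $r^2+s^2=0$, a contradiction.

In case (II), one of $c_1,c_2$ is even and the other is odd. If $r\ne0$, then $c_2$ is odd, so $s=0$, and $c_1$ is even, so $p=0$. This contradicts our condition on $p,q,r,s$. The case $s\neq0$ is symmetric.
\end{proof}

\begin{lemm}
We have $n\neq5$.
\end{lemm}

\begin{proof}
Put $u_3=u$, $v_3=v$, $u_{i+1}=\alpha^{-1}u_i$ and $v_{i+1}=\alpha^{-1}v_i$. These pencils are orthogonal to all the $\E_j$. None is $\alpha$-invariant, since $u$ and $v$ have different degrees on $f_1$ and $f_2$. From $A_i-A_3=f_3+E_3-f_i-E_i$ we get
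\[
u_3\cdot A_1=u_3\cdot A_2+1=u_3\cdot f_3,\qquad v_3\cdot A_2=v_3\cdot A_1+1=v_3\cdot f_3 .
\]
Also $(u_3+v_3)\cdot f_3=6$. If $u_3=v_2$ or $v_3=u_1$, cyclic symmetry would give $u_3\cdot f_3=v_3\cdot f_3=2$. Hence $u_3\cdot A_2\geq 2$ and $v_3\cdot A_1\ge2$, and both are equalities. So
\[
u_i\cdot u_j=v_i\cdot v_j=1\quad(i\ne j),\qquad v_3\cdot u_1=1,\qquad v_3\cdot u_2=2 .
\]
It follows that the base-points of $u_2$ over $Q$ are $\mathcal P_1\cup\mathcal P_2$. Those of $u_1$ are $\mathcal P_2$, because $u_1\cdot f_2=1$.

Let $Q'=\p^1\times\p^1$ be the model given by $(u_3,u_1)$. Over $Q'$, the base-points of $u_2$ are $\mathcal P_1$, and those of $v_3$ are $\mathcal C=\{u_3-e\mid e\in\mathcal P_2\}$. The map $\alpha$ is an automorphism of the blow-up of $Q'$ at $\mathcal P_1$. The equality $1=v_3\cdot v_1=3-\#(\mathcal C\cap\alpha^{-1}\mathcal C)$ shows that $\alpha$ fixes both points of $\mathcal C$. By \eqref{E:five} and $\alpha\E_2=\E_1$, the involution $\sigma$ exchanges the two points of $\mathcal C$ if and only if it exchanges those of $\mathcal P_1$. Choose odd coordinates $t_i$ of the $u_i$ as in Lemma~\ref{L:triple}.

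In the additive case, $\mathcal P_1$ consists of $(\infty,\infty)\in Q'$ and a point infinitely near to it. So the points of $\mathcal C$ are fixed by $\sigma$ and $\alpha$. They are thus the origin and a point infinitely near to it, and $v_3$ has a coordinate $t_3t_1/(rt_3+st_1)$. The homotheties then act on $Q$ by $(\lambda x,\lambda y)$. They are normalised by $\alpha$ and $\beta$, which is impossible.

In the multiplicative case $\mathcal P_1=\pm(1,-1)$ in $Q'$. So $\mathcal C$ consists of the two points $t_1=t_2=t_3=\pm\kappa$, where $\kappa^2=-3$. Take $U=t_3$ and $V=(t_3-t_1)/(3+t_3t_1)$ as coordinates on $Q$. Then
\[
\alpha(U,V)=\Big(\frac{U-3V}{1+UV},\ \frac{U-2V+UV^2}{1+2UV-3V^2}\Big),\qquad\mathcal P_1=\pm(1,1),\quad\mathcal P_2=\pm\Big(\kappa,\frac\kappa3\Big),
\]
and \eqref{E:five} requires $\alpha\beta\mathcal P_1=\beta\mathcal P_2$. In case (I), the first coordinate of $\alpha(c,-1/c)$ is infinite, whereas $\beta\mathcal P_2$ is finite. In case (II), the condition is
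\[
\Big(\frac{4c}{1-c^2},\ \frac{3c+c^3}{1-5c^2}\Big)=\pm\Big(-\kappa c,\ \frac{\kappa c}3\Big).
\]
The first coordinate shows that $c^2$ is not real. The ratio of the two coordinates gives $3c^4+26c^2-13=0$, so $c^2$ is real. This is a contradiction.
\end{proof}

\subsection{The two families}

\begin{prop}\label{P:normal}
The embedding $\theta$ is conjugate to exactly one $\theta^\pm_\eps$.
\end{prop}

\begin{proof}
We now know that $n=1$. Let $x$ be an odd coordinate of $f_2$ such that $x'=x\circ\alpha^{-1}$, $x$, $x\circ\alpha$ are normalised as in Lemma~\ref{L:triple}. Put $y=x\circ\beta$, so that $\beta=(y,-x)$. Both $y$ and $x'$ are odd coordinates of $f_1$. Hence $x'=-y/\eps$ or $x'=-\eps/y$ for some $\eps\in\C^*$. In the additive case the group would normalise an action $(\lambda x,\lambda^{\pm1}y)$. So we are in the multiplicative case, and
\[
\alpha=\Big(\frac{y-\eps x}{\eps-xy},\,-\eps x\Big)\qquad\text{or}\qquad\alpha=\Big(\frac{\eps-xy}{y-\eps x},\,-\frac\eps x\Big).
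\]
For every $\eps$ these maps have order $3$ and commute with $\sigma$. They define $\theta^+_\eps$ and $\theta^-_\eps$.

A conjugacy between two such embeddings preserves $f_1$ and $f_2$ and commutes with $\beta$. So it is $(g(x),g(y))$ with $g(x)=\lambda x^{\pm1}$. It must preserve the relation $t_1+t_2+t_3+t_1t_2t_3=0$, which forces $g(x)=\pm x$. It is therefore central, and the two embeddings are equal.
\end{proof}

\section{The parameters for which the type is preserved}\label{S:param}

\subsection{Short collisions}
We let $\theta^\pm_\eps$ act on $\p^1\times\p^1$, and put $u=\eps^2$ and $z=\frac{x+\eps y}{\eps+xy}$. Then
\begin{align*}
R_1&=(z,\eps y),& R_2&=(x/\eps,\eps z)&&\text{for }\theta^+_\eps,\\
R_1&=(1/z,\eps/y),& R_2&=(\eps/x,\eps z)&&\text{for }\theta^-_\eps .
\end{align*}
Each $R_i$ preserves one ruling. It blows up the points $\pm p$, where $p=(\eps,-1)$, and contracts the two fibres through them to $\pm q$, where $q=(1,\eps)$. It induces a bijection from the points over $\p^1\times\p^1$ other than $\pm p$ to those other than $\pm q$. A positive word in $R_1,R_2$ is a \emph{collision} if the successive bijections carry $q$ to $\pm p$. Note that $S(q)=p$.

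\begin{lemm}\label{L:short}
Assume $u\ne-1$, and also $u\neq-3$ in the case of $\theta^-_\eps$. For $\{i,i'\}=\{1,2\}$, none of the following words is a collision:
\[
R_i^j\quad(j\ge0),\qquad R_{i'}^kR_i^j\quad(1\le j,k\le3),\qquad R_iR_{i'}R_i .
\]
\end{lemm}

\begin{proof}
We will check that the orbit $R_i^j(q)$, $j\geq0$, avoids $\pm p$. Granting this, conjugation by $S$ shows that a collision $R_{i'}^kR_i^j$ would give
\begin{equation}\label{E:two}
R_i^j(q)=\pm SR_i^k(q).
\end{equation}
If $R_i^j(q)=R_i^k(q)$, this means that the point is fixed by $\sigma$. That is false, since one of its coordinates lies in $\C^*$. The same conjugation shows that $R_2R_1R_2$ is a collision if and only if $R_1R_2R_1$ is one, and that in this case
\begin{equation}\label{E:three}
R_2R_1(q)=\pm SR_2(q).
\end{equation}

For $\theta^-_\eps$ we have $R_1(q)=(\frac{2\eps}{1+u},1)$ and $R_2(q)=(\eps,\frac{1+u}2)$, which differ from $\pm p$ as $u\neq-3$. Moreover $R_i^2(q)=q$. This settles the orbits and \eqref{E:two}. Equation \eqref{E:three} reads $(\frac{1+u}2,\eps)=\pm(\frac{1+u}2,-\eps)$, which forces $u=-1$.

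For $\theta^+_\eps$, the map $(y/\eps,x/\eps)$ exchanges the two letters and replaces $\eps$ by $1/\eps$, so we may take $i=1$. We have $R_1^j(q)=(\eps^{-j}\psi_j,\eps^{j+1})$, where $\psi_j=M_j/N_j$ and
\[
M_0=N_0=1,\qquad M_{j+1}=M_j+u^{j+1}N_j,\qquad N_{j+1}=M_j+N_j .
\]
The orbit avoids $\pm p$ provided $(M_j,N_j)$ never vanishes. This is clear if $u$ is not a root of unity. In general $N_{j+1}=2N_j+(u^j-1)N_{j-1}$, so $N_j$ is the sum of the Gaussian binomial coefficients $\binom jk_u$ \cite{GR}. If $u$ has order $m$, we get $M_m=N_m=2$, and the orbit is periodic and avoids $\pm p$.

Equation \eqref{E:two} reads $\psi_j=-\psi_k=\pm\eps^{j+k+1}$, and we may assume $j<k$. Here
\[
\psi_1=\frac{1+u}2,\qquad\psi_2=\frac{1+u+2u^2}{3+u},\qquad\psi_3=\frac{1+u+2u^2+3u^3+u^4}{4+2u+2u^2}.
\]
If $k=j+1$, the recurrence forces $\psi_j=u^k=-3$. But $\psi_1=-3$ gives $u=-7$, and $\psi_2=-3$ gives $|u|^2=5$. If $(j,k)=(1,3)$, we need $(u+1)(u+3)(u^2+1)=0$ and $(1+u)^2=4u^5$, which are incompatible. Finally \eqref{E:three} reads $(\psi_1/u,\psi_2/\eps)=\pm(\psi_1,-1/\eps)$, which forces $u=-1$.
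\end{proof}

\begin{lemm}\label{L:bad}
For the values excluded in Lemma~\ref{L:short}, the type is not preserved.
\end{lemm}

\begin{proof}
The map $\theta_\eps^-(R^2)$ fixes $y$ and acts on $x$ by a matrix of trace $\eps(3+u)$. So it has finite order if $u=-3$.

If $u=-1$, the word $R_1R_2R_1$ moves $q$ by local isomorphisms along
\[
q,\ (0,-1),\ (0,-\eps),\ -p\quad\text{for }\theta^+_\eps,\qquad q,\ (\infty,1),\ (0,\eps),\ -p\quad\text{for }\theta^-_\eps .
\]
So $R_1R_2R_1$ and $R_2R_1R_2$ are collisions. Hence $R_1R_2$ is an automorphism of the blow-up of the eight points $\pm q$, $\pm R_1(q)$, $\pm R_1R_2(q)$, $\pm p$. It fixes the canonical class, which has square $0$, so it is not hyperbolic.
\end{proof}

\subsection{Long collisions}
Together with Proposition~\ref{P:normal} and Lemma~\ref{L:bad}, the next result proves Theorem~\ref{T1}.

\begin{prop}\label{P:long}
Under the hypotheses of Lemma~\ref{L:short}, $\theta^\pm_\eps$ is a type-preserving embedding with linear growth.
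\end{prop}

\begin{proof}
No power of $R$ is a collision, so $\mu(R)=2$. Suppose that a word containing both letters has a non-hyperbolic image. Repeat the word to get a periodic sequence of letters, indexed by \emph{steps} $t\in\z$. Transport along it the class $D$ of Lemma~\ref{L:fixed}. This gives a periodic sequence of $\sigma$-invariant nef classes.

\smallskip
\emph{Threads.} Let $m_t$ be the multiplicity of the class at $p$ just before step $t$, and $b_t$ its multiplicity at $q$ just after. Follow a pair of points exchanged by $\sigma$ through the successive bijections, in both directions, as long as possible. Its multiplicity $w$ is constant. When $w>0$ and the trajectory starts at $\pm q$ or ends at $\pm p$, we call it a \emph{thread} of weight $w$. A thread is finite, since otherwise its translates by the period would give one class infinitely many base-points. So it is born at a step $s$ and dies at a step $t$, with $w=b_s=m_t$. The letters strictly between $s$ and $t$ form a collision, which we call its \emph{word}.

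Cut the sequence into maximal \emph{runs} of equal letters, of lengths $k_i$. During run $i$ the class has a constant degree $d_i$ on the preserved ruling. We have $m_t+b_t=d_i$ for each step of the run, and all multiplicities are at most $d_i$. At the junction of runs $i$ and $i+1$, the inequalities $D^2\ge0$ and $K\cdot D\le0$ give
\begin{equation}\label{E:junction}
d_id_{i+1}\ge\sum w^2,\qquad d_i+d_{i+1}\ge\sum w,
\end{equation}
where we sum over the threads alive there. By Lemma~\ref{L:short}, no thread is born and dies in the same run.

Put $G_i=\frac12(d_{i-1}-d_i)_+^2+\frac12(d_{i+1}-d_i)_+^2$, so that $\sum d_i^2-\sum d_id_{i+1}=\sum G_i$ over a period. Let $W_i$ be the total weight of the threads that \emph{cross} run $i$, that is, are alive at both its ends. Adding the linear inequalities at these two ends gives $d_{i-1}+d_{i+1}-2d_i\ge(k_i-4)d_i+2W_i$. Hence, if $k_i\ge4$,
\begin{equation}\label{E:G}
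G_i\ge\tfrac14(d_{i-1}+d_{i+1}-2d_i)^2\ge\tfrac14\big((k_i-4)d_i+2W_i\big)^2 .
\end{equation}

\smallskip
\emph{Distribution of the weights.} Let $x_t^+$ be $\frac12$ if $t$ forms a run of length $1$, be $\frac14$ if $t$ is the first step of a run of length $2$, and be $0$ otherwise. Let $\lambda_t^+=\frac32+x_t^+$ if $t$ is the last step of its run, and $\lambda_t^+=\frac12+x_t^+$ otherwise. Define $x^-_t$ and $\lambda^-_t$ by exchanging ``first'' and ``last''.

Consider a thread born at $s$ and dying at $t$, whose word consists of $r\ge2$ blocks of equal letters. The number of junctions at which it is alive is
\[
\lambda_s^++\lambda_t^-+\rho,\qquad\text{where }\rho=r-2-x_s^+-x_t^- .
\]
Put $Q_i=\sum(\lambda_t^-m_t^2+\lambda_t^+b_t^2)$, summed over the steps of run $i$. Adding the quadratic inequalities \eqref{E:junction} over a period, we get
\begin{equation}\label{E:total}
\sum_{\text{runs}}(Q_i+G_i-d_i^2)+\sum_{\text{threads}}\rho\,w^2\le0 .
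\end{equation}
By Cauchy--Schwarz, a step contributes at least $d_i^2\lambda^-_t\lambda^+_t/(\lambda^-_t+\lambda^+_t)$ to $Q_i$. So
\begin{equation}\label{E:Q}
Q_i\ge d_i^2\ \text{ if }k_i\le3,\qquad Q_i\ge\tfrac{k_i+1}4\,d_i^2\ \text{ if }k_i\ge3 .
\end{equation}

\smallskip
\emph{The negative terms.} A thread with $\rho<0$ has $r=2$. By Lemma~\ref{L:short}, one of its two blocks has length at least $4$. Charge the thread to the run containing such a block, and let $L_i$ be the sum of the $|\rho|w^2$ charged to run $i$. We claim that
\begin{equation}\label{E:claim}
Q_i+G_i-L_i>d_i^2\qquad\text{if }k_i\ge4\text{ and }d_i>0 .
\end{equation}

The charged threads which cross the run contribute at most $W_i^2$ to $L_i$, as $\rho\ge-1$. A charged thread which dies in the run does so at the fifth step or later. It is born either in run $i-2$, of length $1$, with $\rho=-\frac12$, or at the first step of run $i-1$, of length $2$, with $\rho=-\frac14$. There is at most one thread of each kind. The charged threads born in the run are described symmetrically. So \eqref{E:G} and \eqref{E:Q} give $Q_i+G_i-L_i\ge\frac54d_i^2$ if $k_i=4$, and $Q_i+G_i-L_i\ge(\frac74+1-\frac32)d_i^2$ if $k_i\ge6$.

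If $k_i=5$, number the steps from $1$ to $5$. Then $L_i\le W_i^2+\frac12(m_5^2+b_1^2)$, so
\[
Q_i+G_i-L_i\ge\tfrac32(m_1^2+b_5^2)+\tfrac34d_i^2+(G_i-W_i^2)\ge d_i^2 .
\]
Equality would force $m_1=b_5=W_i=0$ and, by \eqref{E:G}, $d_{i-1}+d_{i+1}=3d_i$. But then \eqref{E:junction} gives $3d_i^2\ge\sum(m_t^2+b_t^2)\ge\frac72d_i^2$. This proves \eqref{E:claim}.

\smallskip
\emph{Conclusion.} We have $L_i=0$ if $k_i\le3$ or $d_i=0$. So \eqref{E:total} is a sum of non-negative terms $Q_i+G_i-L_i-d_i^2$ and $\rho w^2$ with $\rho\geq0$, and they all vanish. By \eqref{E:claim}, $d_i=0$ whenever $k_i\ge4$. Then all $L_i$ and $G_i$ vanish, so the $d_i$ are equal. They are positive because $D\ne0$, so all runs have length at most $3$.

Equality in Cauchy--Schwarz gives $b_t>0$, so a thread is born at every step. Every thread has $r\ge3$ and $\rho=0$, hence $r=3$ and $x_s^+=\frac12$. Thus all runs have length $1$, and the word of any thread is $R_iR_{i'}R_i$. This contradicts Lemma~\ref{L:short}.
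\end{proof}

\section{Embeddings with quadratic growth}

\subsection{A regularisable embedding}\label{S:kummer}
Let $\omega$ be a primitive cube root of unity and $E=\C/\z[\omega]$. Let $X$ be the minimal resolution of the quotient of $E\times E$ by the homothety $\omega$. No non-zero holomorphic $1$-form or bicanonical form is invariant, so $X$ is rational by Castelnuovo's criterion. The linear action of $\SL$ descends to an action by automorphisms of $X$. It is faithful, since $\SL$ contains no homothety of order $3$. The degree of a matrix $M$ with respect to a polarisation is comparable to $\|M\|^2$ on $E\times E$, hence also on $X$. So this embedding preserves the type and has quadratic growth.

\subsection{A one-parameter family}\label{S:family}
Let $T\subset(\p^1)^3$ be the del Pezzo surface of degree $6$ given by $u+v+w+uvw=0$. Let
\[
\alpha(u,v,w)=(w,u,v),\qquad\sigma(u,v,w)=(-u,-v,-w).
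\]
Fix $s\in\C^*$ with $s^2\ne\pm1,-3$, and put $r=-2s/(1+s^2)$. Then $r\ne\pm s$, and $p_0=(s,r,s)$ lies on $T$. Let $T'$ be the blow-up of $\pm p_0$.

The functions $x=u$ and $y=(ru-sv)/(uv-rs)$ identify $T'$ with the blow-up of $\p^1\times\p^1$ at $\pm(1,s)$ and $\pm(s,-1)$. So $(y,-x)$ defines an automorphism $\beta$ of $T'$ with $\beta^2=\sigma$. Explicitly,
\[
\beta(u,v,w)=\Big(\frac{ru-sv}{uv-rs},\ \frac{s(w-u)}{uw-s^2},\ \frac{sv-rw}{vw-rs}\Big).
\]
The pair $(\alpha,\beta)$ defines a homomorphism $\vartheta_s\colon\SL\to\Bir(T)$. The next proposition completes the proof of Theorem~\ref{T2}.

\begin{prop}
Each $\vartheta_s$ is a type-preserving embedding with quadratic growth. Its image is conjugate to that of $\vartheta_{s'}$ for only finitely many $s'$.
\end{prop}

\begin{proof}
Put $q_0=(1,\infty,-1)$, $p_i=\alpha^i(p_0)$ and $q_i=\alpha^i(q_0)$. The twelve points $\pm p_i,\pm q_i$ are distinct. Substitution gives
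\begin{equation}\label{E:pq}
\beta(p_1)=q_1,\qquad\beta(p_2)=q_2 .
\end{equation}
Let $\Sigma=-K_T$, $P_i=e_{p_i}+e_{-p_i}$ and $Q_i=e_{q_i}+e_{-q_i}$. The class $\Sigma$ is the sum of the three coordinate pencils. Each component of $\beta$ has bidegree $(1,1)$ in two coordinates and is indeterminate at $\pm p_0$. As $\beta$ fixes $\Sigma-P_0$, we get
\begin{equation}\label{E:refl}
\beta\Sigma=2\Sigma-3P_0,\qquad\beta P_0=\Sigma-2P_0 .
\end{equation}

By \eqref{E:pq}, $R=\alpha\beta^{-1}$ is an automorphism of the blow-up $X_s$ of $T$ at $\pm p_0,\pm p_1,\pm q_2$. It acts by
\[
\Sigma\mapsto2\Sigma-3P_1,\qquad P_0\mapsto\Sigma-2P_1,\qquad P_1\mapsto Q_2\mapsto P_0 .
\]
On the span of these four classes it fixes only the multiples of $K_{X_s}$, which has square $0$. In particular its action has infinite order, for otherwise the sum of the orbit of $\Sigma$ would be a fixed class of positive square. So $R$ has quadratic growth, and $X_s$ is its Halphen surface.

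Suppose that a word containing both letters $\alpha\beta$ and $\alpha^{-1}\beta$ is not hyperbolic. As in Proposition~\ref{P:long}, we obtain a periodic sequence of non-zero nef classes $D_t$, where $D_t$ is the class before step $t$, and threads. Put $d_t=D_t\cdot\Sigma/6>0$. Let $m_t$ and $b_t$ be the multiplicities of $D_t$ and $\beta D_t$ at $p_0$. By \eqref{E:refl}, $3d_t=2m_t+b_t$ and $3d_{t+1}=m_t+2b_t$. Hence
\begin{equation}\label{E:conv}
d_t^2+d_{t+1}^2\le m_t^2+b_t^2,
\end{equation}
with equality only if $m_t=b_t$. Over a period this gives $\sum d_t^2\le\sum w^2$, where $w$ runs over the weights of the threads.

On the other hand, $D_t^2\ge0$ and the Hodge index theorem on $T$ show that $3d_t^2$ is at least the sum of the $w^2$ over the threads alive in $D_t$. So $3\sum d_t^2\ge\sum\ell w^2$, where a thread born at step $t$ dies at step $t+\ell$. By \eqref{E:pq}, we always have $\ell\ge3$, with equality only if the letters at steps $t$, $t+1$, $t+2$ coincide. All these inequalities are therefore equalities. By \eqref{E:conv} a thread is born at every step, and it has $\ell=3$. So all the letters coincide, a contradiction. Thus $\vartheta_s$ is a type-preserving embedding.

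Finally, suppose that the images of $\vartheta_{s'}$ and $\vartheta_s$ are conjugate. Then $\vartheta_{s'}(R)$ is conjugate to one of the four maps $\vartheta_s(\pm R^{\pm1})$. The conjugacy is an isomorphism $X_{s'}\to X_s$, by uniqueness of the relatively minimal model. The differentials of these four automorphisms have only finitely many traces at their fixed points, since the trace is constant on each component of the fixed locus. Now $\vartheta_{s'}(R)$ fixes the origin, with trace $(3+s'^2)/(2s')$. This leaves finitely many values for $s'$.
\end{proof}

\subsection{Bounding the degrees}\label{S:bound}

\begin{proof}[Proof of Theorem~\ref{T3}]
By Theorem~\ref{T1} we may assume that the growth is quadratic. Let $X$ be the Halphen surface of $R$, and put $F=-K_X$, $F'=\beta F$ and $n=F\cdot F'\geq1$. We use the seminorm $\|D\|^2=-D^2$ on $F^\perp$. As in \eqref{E:key}, $\|RF'-F'\|^2=2n$. Write $F'=D-\sum n_pe_p$ with $D\in\Pic(X)$ nef. Since $K\cdot F'=0$, we have $\sum n_p=n$, so $D^2\le n^2$.

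The action of $R$ on $(F^\perp\cap\Pic(X))/\z F$, which is the lattice $E_8$, has order $k\le30$. There is thus a vector $v$ of this lattice such that $R^kC-C\equiv(C\cdot F)v$ for all $C\in\Pic(X)$. It is non-zero, because $R$ is not elliptic. Hence $2n^2\le\|R^kF'-F'\|^2\le2nk^2$, and $n\le900$.

Choose a birational morphism $X\to\p^2$ for which $d=H\cdot D$ is minimal, where $H$ is the class of a line. Write $D=dH-\sum m_ie_i$ with $m_1\ge\dots\ge m_9\geq0$, each point being listed after those to which it is infinitely near. Then $d\ge m_1+m_2+m_3$. Otherwise the first three points would not be collinear, and, as $X$ has no curve of square less than $-2$, they would define a quadratic map lowering $d$.

The class $D'=D-m_9F$, of degree $d'=d-3m_9$, satisfies the same inequalities and has at most eight non-zero multiplicities. So $D'^2\ge0$ and $n=D'\cdot F\ge3d'-\frac83d'$. Moreover $n^2\ge D^2\ge2m_9n$. We obtain $d\le\frac92n$.

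The class $L=F+F'$ is fixed by $\beta$ and has square $2n$. By the Hodge index theorem,
\[
\deg\beta=H\cdot\beta H\le\frac{2(H\cdot L)^2}{L^2}\le\frac{(3+\frac92n)^2}{n}<20000 .
\]
Finally $\|nH-3F'\|^2=6nd-n^2\le26n^2$. So $\|RH-H\|\le2\sqrt{26}+3\sqrt2$, and $\deg R=1+\frac12\|RH-H\|^2<106$.
\end{proof}

\end{document}
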